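\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptions}{The Assumptions}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Weak Expansion Properties via Local Degrees]{Weak Expansion Properties of Expanding Thurston Maps via Local Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Z.~Li's theorem that an expanding Thurston map is never $h$-expansive, and is asymptotically $h$-expansive exactly when none of its critical points is periodic. The theorem follows from two estimates that compare topological conditional entropy with the local degrees of iterates. These estimates also determine the topological tail entropy: it is the largest average of the logarithm of the local degree along a cycle.
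\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much entropy can be carried by a family of orbits that always remain close together? For an \emph{$h$-expansive} map, in the sense of R.~Bowen \cite{Bow72}, there is none below some fixed scale. For an \emph{asymptotically $h$-expansive} map, in the sense of M.~Misiurewicz \cite{Mi73, Mi76}, the amount tends to zero with the scale. Its limit is in general called the \emph{topological tail entropy} and written $h^*$. Asymptotic $h$-expansiveness makes the measure-theoretic entropy upper semi-continuous \cite{Mi76}. It holds for rational maps by a theorem of M.~Lyubich \cite{Ly83}, and for $C^\infty$ maps of compact manifolds by a theorem of J.~Buzzi \cite{Bu97a}.

Expanding Thurston maps, studied by M.~Bonk and D.~Meyer \cite{BM17} and by P.~Ha\"issinsky and K.~Pilgrim \cite{HP09}, are topological models of postcritically-finite rational maps with empty Fatou set. They need not be smooth, and they may have periodic critical points. Z.~Li determined their weak expansion properties in \cite[Theorem~1.1]{Li15}.

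\begin{theorem}[Z.~Li]\label{thmMain}
For each expanding Thurston map $f\colon S^2\to S^2$, the following statements hold:
\begin{enumerate}
\item[(i)] $f$ is asymptotically $h$-expansive if and only if no critical point of $f$ is periodic.
\item[(ii)] $f$ is not $h$-expansive.
\end{enumerate}
\end{theorem}

Through upper semi-continuity of entropy, this result underlies the existence of equilibrium states for continuous potentials and the large deviation principles in \cite{Li15}. We do not repeat those deductions.

The original proof passes to an iterate with an invariant Jordan curve. It uses a visual metric to bound how often an orbit approaches the critical set, and it obtains the two negative statements from two separate recursive constructions inside flowers. Parts of the theorem have since been proved again. Z.~Li and H.~Zheng \cite{LZ23} treated metric coarse expanding conformal systems, a wider class that includes the expanding Thurston maps without periodic critical points. They replaced invariant curves by geometric distortion estimates. Z.~Li and X.~Shi \cite{LS24} used the thermodynamic formalism of subsystems to show that a periodic critical point destroys upper semi-continuity of entropy, and hence asymptotic $h$-expansiveness.

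The purpose of this paper is to prove all of Theorem~\ref{thmMain} directly from the definitions. We need no invariant curve, visual metric, flower, distortion estimate, or invariant measure, and we never replace $f$ by an iterate. The proof also evaluates the tail entropy. Put
\begin{equation}\label{eqChi}
\chi(f)=\max_{O}\frac{1}{\card O}\sum_{p\in O}\log\deg_f(p),
\end{equation}
where $O$ runs over the finitely many cycles of $f$ that contain a critical point, and put $\chi(f)=0$ if there is no such cycle.

\begin{theorem}\label{thmFormula}
Each expanding Thurston map $f$ satisfies $h^*(f)=\chi(f)$.
\end{theorem}

The inequality $h^*(f)\geq\chi(f)$ is implicit in \cite[Section~5]{Li15}. We have not found the reverse inequality in the literature for maps with periodic critical points.

Both theorems rest on one observation, used in two directions. At a small enough scale $f^m$ is at most $\max_x\deg_{f^m}(x)$-to-one, which bounds the tail entropy from above. Conversely, the $\deg_{f^m}(c)$ inverse branches that meet at a point $c$ can be closed up to a horseshoe of arbitrarily small size. Closing up takes a number of steps that depends on the size but not on $m$. The choice $m=1$ gives Theorem~\ref{thmMain}(ii), and letting $m\to+\infty$ along a critical cycle gives the lower bound for $h^*(f)$.

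These ideas have precedents. Controlling entropy by the local multiplicity of a high iterate goes back to the work of M.~Misiurewicz and W.~Szlenk on interval maps \cite{MS80} and to J.~Buzzi's multiplicity entropy \cite{Bu97b} (see also \cite{KR06}). Bounding entropy by a count of preimages is in the spirit of M.~Hurley \cite{Hu95}. Small horseshoes are the classical obstruction to weak expansion \cite{Mi73}; see \cite{BLY15} for those created by a critical point of an interval map. Ours follow the same kind of periodic pseudo-orbit as the constructions in \cite{Li15}. The description of tiles by inverse branches is standard \cite[Chapter~5]{BM17}, and we prove the part that we use.

\smallskip

The paper is arranged as follows. Sections~\ref{sctNotation}--\ref{sctAssumptions} contain notation, definitions, and standing hypotheses. Section~\ref{subsctConcepts} recalls the entropies involved, Section~\ref{subsctLemmas} proves two lemmas, and Section~\ref{subsctProof} proves the two estimates and the theorems.

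\section{Notation}\label{sctNotation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and $\card A$ for the number of elements of $A$. In a metric space, $B(x,r)$ is the open ball with center $x$ and radius $r$, and $\diam A$ is the diameter of $A$.

\section{Thurston maps}\label{sctThurston}

A continuous map $f\colon S^2\to S^2$ is a \emph{branched covering map} if, in suitable orientation-preserving topological coordinates centered at any point $x$ and at $f(x)$, it has the form $z\mapsto z^k$ with $k\in\N$. The number $k=\deg_f(x)$ is the \emph{local degree} at $x$. The points with $\deg_f(x)\geq2$ are \emph{critical} and form a finite set $\crit f$. We call $f$ a \emph{Thurston map} if its topological degree $\deg f$ is at least $2$ and the set $\post f=\bigcup_{n\in\N}f^n(\crit f)$ is finite. Such a map has a critical point, since an unbranched covering of $S^2$ by itself is a homeomorphism.

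The iterates of $f$ are branched covering maps, and
\begin{equation}\label{eqChain}
\deg_{f^n}(x)=\prod_{j=0}^{n-1}\deg_f\bigl(f^j(x)\bigr).
\end{equation}
Each point has at most $(\deg f)^n$ preimages under $f^n$. Over $S^2\setminus\post f$, the map $f^n$ is an unbranched covering.

Let $\CC\supseteq\post f$ be a Jordan curve. For $n\in\N_0$, an \emph{$n$-tile} is the closure of a component of $S^2\setminus f^{-n}(\CC)$. There are two $0$-tiles, and each contains $\CC$.

\begin{definition}\label{defExpanding}
A Thurston map is \emph{expanding} if, for some Jordan curve $\CC\supseteq\post f$ and some metric $d$ inducing the topology of $S^2$, the largest diameter of an $n$-tile tends to $0$ as $n\to+\infty$.
\end{definition}

\section{The Assumptions}\label{sctAssumptions}

The following data are fixed in Sections~\ref{subsctLemmas} and~\ref{subsctProof}.

\begin{assumptions}
The map $f$ is an expanding Thurston map, and $\CC$ and $d$ are as in Definition~\ref{defExpanding}. We set
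\[
\sigma_n=\sup\{\diam Y \mid Y \text{ is an $i$-tile for some } i\geq n\},
\qquad
D_m=\max_{x\in S^2}\deg_{f^m}(x).
\]
Thus $\sigma_n$ is non-increasing and tends to $0$.
\end{assumptions}

\section{Asymptotic $h$-expansiveness}

\subsection{Basic concepts}\label{subsctConcepts}

Let $f$ be a continuous self-map of a compact metric space. For a finite open cover $\xi$, let $\xi^n$ be the cover by the sets $\bigcap_{j=0}^{n-1}f^{-j}(V_j)$ with $V_j\in\xi$. For finite open covers $\xi$ and $\lambda$, let $H(\xi|\lambda)$ be the logarithm of the least integer $k$ such that each member of $\lambda$ can be covered by at most $k$ members of $\xi$.

\begin{definition}[{\cite{Mi76}; see also \cite[Section~6.3]{Do11}}]
The \emph{topological conditional entropy} of $f$ given $\lambda$ and the \emph{topological tail entropy} of $f$ are
\[
h(f|\lambda)=\sup_{\xi}\lim_{n\to+\infty}\frac1nH(\xi^n|\lambda^n)
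\qquad\text{and}\qquad
h^*(f)=\inf_\lambda h(f|\lambda),
\]
where $\xi$ and $\lambda$ range over finite open covers. The map $f$ is \emph{$h$-expansive} if $h(f|\lambda)=0$ for some $\lambda$, and \emph{asymptotically $h$-expansive} if $h^*(f)=0$.
\end{definition}

The limit exists by subadditivity, so it can be computed along any subsequence. Refining $\xi$ can only increase $H(\xi^n|\lambda^n)$, and refining $\lambda$ can only decrease it. Hence the supremum and the infimum equal the limits along refining sequences of covers that are used in \cite{Li15}.

\subsection{Technical lemmas}\label{subsctLemmas}

For $n\in\N_0$, an \emph{$n$-branch} on a $0$-tile $X$ is a continuous map $g\colon X\to S^2$ such that $f^n(g(x))=x$ for all $x\in X$. In this case $f^j\circ g$ is an $(n-j)$-branch for $0\leq j\leq n$. A \emph{branch} is an $n$-branch for some $n$.

\begin{lemma}[Inverse branches]\label{lmBranches}
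Under the Assumptions, the following statements hold for all $n\in\N_0$:
\begin{enumerate}
\item[(i)] If $X$ is a $0$-tile, $x\in X$, and $y\in f^{-n}(x)$, then exactly $\deg_{f^n}(y)$ of the $n$-branches on $X$ send $x$ to $y$.
\item[(ii)] The image of an $n$-branch has diameter at most $\sigma_n$, and the family of all branches is uniformly equicontinuous.
\item[(iii)] For all $x,z\in S^2$ there is $y\in f^{-n}(z)$ such that
\[
d\bigl(f^j(x),f^j(y)\bigr)\leq2\sigma_{n-j}\qquad\text{for }0\leq j\leq n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the Schoenflies theorem, $X$ is a closed disk with interior $\Omega=X\setminus\CC$. As $\Omega$ is simply connected and misses $\post f$, each component of $f^{-n}(\Omega)$ is mapped homeomorphically onto $\Omega$ by $f^n$. Let $g$ be one of the inverse maps, and let $x\in\CC$. The set of limit points of $g$ at $x$ is connected, because $x$ has arbitrarily small neighborhoods that meet $\Omega$ in connected sets. It lies in the finite set $f^{-n}(x)$, so it is a single point. Thus $g$ extends continuously to $X$. These finitely many extensions are precisely the $n$-branches on $X$, and their images are $n$-tiles.

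(i) Take $x'\in\Omega\setminus\{x\}$ close to $x$. The values of the $n$-branches at $x'$ list $f^{-n}(x')$ without repetition. By the local form of $f^n$, exactly $\deg_{f^n}(y)$ of these values are near $y$. By continuity, they are the values of the branches that send $x$ to $y$.

(ii) The diameter bound holds because the images are $n$-tiles. So for each $\epsilon>0$ only finitely many branches have an image of diameter at least $\epsilon$, and each of them is uniformly continuous.

(iii) Fix $q\in\CC$. By (i), there is an $n$-branch $g$ with $g(f^n(x))=x$, and then an $n$-branch $g'$ on a $0$-tile containing $z$ with $g'(q)=g(q)$. Put $y=g'(z)$. The images of the $(n-j)$-branches $f^j\circ g$ and $f^j\circ g'$ intersect, and they contain $f^j(x)$ and $f^j(y)$, respectively. Now apply (ii).
\end{proof}

\begin{lemma}[Growth of local degrees]\label{lmDegrees}
Let $C=\prod_{c\in\crit f}\deg_f(c)$. Then $D_m\leq Ce^{m\chi(f)}$ for all $m\in\N$.
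\end{lemma}

\begin{proof}
In the list $x,f(x),\dots,f^{m-1}(x)$, a non-periodic point occurs at most once. The periodic points in the list, if any, belong to one cycle $O$, and each occurs at most $1+m/\card O$ times. The bound follows from \eqref{eqChain} and \eqref{eqChi}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmMain} and~\ref{thmFormula}}\label{subsctProof}

For the upper estimate we approximate orbits by preimages of one point, and count these preimages in blocks of $m$ steps.

\begin{prop}\label{propUpper}
For each $m\in\N$, we have $h^*(f)\leq\frac1m\log D_m$.
\end{prop}

\begin{proof}
Every point has a neighborhood on which $f^m$ is at most $D_m$-to-one. By the Lebesgue Number Lemma, there is $\epsilon>0$ such that $f^m$ is at most $D_m$-to-one on every set of diameter at most $3\epsilon$. Let $\lambda$ be a finite open cover by sets of diameter at most $\epsilon$, and let $\xi$ be any finite open cover. Choose $l\in\N$ so large that $2\sigma_l\leq\epsilon$ and every closed ball of radius $2\sigma_l$ lies in a member of $\xi$. Fix $z\in S^2$.

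Let $n=sm$ with $s\in\N$, and let $A\in\lambda^n$. For each $x\in A$, Lemma~\ref{lmBranches}(iii) provides $y_x\in f^{-(n+l)}(z)$ with
\[
d\bigl(f^j(x),f^j(y_x)\bigr)\leq2\sigma_l\qquad\text{for }0\leq j<n.
\]
Let $E=\{y_x\mid x\in A\}$. The points $x$ with a given value of $y_x$ lie in one member of $\xi^n$, so $\card E$ members of $\xi^n$ suffice to cover $A$.

For $0\leq j<n$ we have $\diam f^j(A)\leq\epsilon$, and so $\diam f^j(E)\leq3\epsilon$. Hence $\card f^j(E)\leq D_m\card f^{j+m}(E)$. Using this for $j=0,m,\dots,(s-1)m$, together with $f^n(E)\subseteq f^{-l}(z)$, we get
\[
\card E\leq D_m^s\card f^n(E)\leq D_m^s(\deg f)^l.
\]
Thus $H(\xi^{sm}|\lambda^{sm})\leq s\log D_m+l\log(\deg f)$. Divide by $sm$ and let $s\to+\infty$. As $\xi$ was arbitrary, $h^*(f)\leq h(f|\lambda)\leq\frac1m\log D_m$.
\end{proof}

For the lower estimate we build a horseshoe whose orbits follow the orbit of $c$ for $m$ steps and then return to a neighborhood of $c$ in $N$ steps.

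\begin{prop}\label{propLower}
Let $\lambda$ be a finite open cover of $S^2$, and let $c,v\in S^2$. Then there is $N\in\N$ such that
\[
h(f|\lambda)\geq\frac{\log\deg_{f^m}(c)}{m+N}
\qquad\text{for all $m\in\N$ with $f^m(c)=v$.}
\]
\end{prop}

\begin{proof}
Choose $\epsilon>0$ such that every ball of radius $\epsilon$ lies in a member of $\lambda$. By Lemma~\ref{lmBranches}(ii), we can choose first $r\in(0,\epsilon)$ and then $\rho>0$ so that, for every branch $g$ and all $x,x'$ in its domain,
\begin{align}
d(x,x')<r&\ \Longrightarrow\ d(g(x),g(x'))<\epsilon,\label{eqR}\\
d(x,x')<\rho&\ \Longrightarrow\ d(g(x),g(x'))<r.\label{eqRho}
\end{align}
We take $r$ so small that each $0$-tile meeting $U=B(c,r)$ contains $c$.

Let $X$ be a $0$-tile containing $v$, and pick a point $w$ in the nonempty open set $B(v,\rho)\cap(X\setminus\CC)$. Choose $N\in\N$ so large that this open set contains
\[
K=\{x\in S^2\mid d(x,w)\leq3\sigma_N\}.
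\]
By Lemma~\ref{lmBranches}(iii), there is $y\in f^{-N}(c)$ with $d(y,w)\leq2\sigma_N$. None of these choices involves $m$.

Now suppose that $f^m(c)=v$, and put $k=\deg_{f^m}(c)$ and $n=m+N$. By Lemma~\ref{lmBranches}(i), there are $k$ distinct $m$-branches $g_1,\dots,g_k$ on $X$ that send $v$ to $c$. Distinct $m$-branches map $X\setminus\CC$ onto distinct components of its preimage, so the compact sets $K_i=g_i(K)$ are pairwise disjoint. Define
\begin{gather*}
(a_0,\dots,a_{n-1})=\bigl(c,f(c),\dots,f^{m-1}(c),\,y,f(y),\dots,f^{N-1}(y)\bigr),\\
A=\bigl\{x\in U \bigm| d\bigl(f^j(x),a_j\bigr)<\epsilon\text{ for }0\leq j<n\bigr\}.
\end{gather*}
We claim that
\begin{equation}\label{eqHorseshoe}
f^n(A\cap K_i)\supseteq U\supseteq A\qquad\text{for }1\leq i\leq k.
\end{equation}

Let $z\in U$. Some $0$-tile contains both $z$ and $c$, and by Lemma~\ref{lmBranches}(i) it carries an $N$-branch $g$ with $g(c)=y$. Since $d(g(z),y)\leq\sigma_N$, we have $g(z)\in K$. So $x=g_i(g(z))$ lies in $K_i$, and $f^n(x)=z$. For $0\leq j<m$, the branch $f^j\circ g_i$ sends $g(z)$ to $f^j(x)$ and $v$ to $a_j$. Thus $d(f^j(x),a_j)<r$ by \eqref{eqRho}, and in particular $x\in U$. For $0\leq j<N$, the branch $f^j\circ g$ sends $z$ to $f^{m+j}(x)$ and $c$ to $a_{m+j}$. Thus $d(f^{m+j}(x),a_{m+j})<\epsilon$ by \eqref{eqR}. Hence $x\in A$, which proves the claim.

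Let $s\in\N$. By repeated use of \eqref{eqHorseshoe}, for each word $(i_0,\dots,i_{s-1})\in\{1,\dots,k\}^s$ we can choose a point $x$ with
\[
f^{tn}(x)\in A\cap K_{i_t}\qquad\text{for }0\leq t<s.
\]
By the choice of $\epsilon$ and the definition of $A$, these $k^s$ points lie in a single member of $\lambda^{sn}$. Let $\xi$ be a finite open cover none of whose members meets two of the sets $K_i$. Then no member of $\xi^{sn}$ contains two of these points. Therefore $H(\xi^{sn}|\lambda^{sn})\geq s\log k$ for all $s$, and so $h(f|\lambda)\geq\frac1n\log k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFormula}]
Proposition~\ref{propUpper} and Lemma~\ref{lmDegrees} give $h^*(f)\leq\chi(f)+\frac1m\log C$ for all $m\in\N$. Hence $h^*(f)\leq\chi(f)$.

The reverse inequality is trivial if $\chi(f)=0$. Otherwise, let $O$ be a cycle attaining the maximum in \eqref{eqChi}, and let $c=v\in O$. If $m$ is a multiple of $\card O$, then $f^m(c)=v$ and $\log\deg_{f^m}(c)=m\chi(f)$. So for each finite open cover $\lambda$, Proposition~\ref{propLower} gives an $N$ such that $h(f|\lambda)\geq\frac{m}{m+N}\chi(f)$ for all such $m$. Letting $m\to+\infty$ and taking the infimum over $\lambda$, we obtain $h^*(f)\geq\chi(f)$.
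\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We have $\chi(f)=0$ exactly when no critical point is periodic, so (i) follows from Theorem~\ref{thmFormula}. For (ii), let $\lambda$ be any finite open cover, and apply Proposition~\ref{propLower} with $c\in\crit f$, $v=f(c)$, and $m=1$. This gives $h(f|\lambda)\geq\frac{\log2}{1+N}>0$.
\end{proof}

\end{document}
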